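\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the mean field limit of point vortices with environmental noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli and Luo proved that the empirical measures of point vortices on the torus, driven by a rescaled environmental noise, accumulate only at weak solutions of the deterministic 2D Navier-Stokes equations. We derive their theorem from one inequality, obtained by combining Liouville's theorem with Jensen's inequality. As a complement, we show that the limit is unique.
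\end{abstract}

\section{Introduction}

Point vortices driven by independent Brownian motions approximate the 2D Navier-Stokes equations as their number grows, see \cite{FHM, JW} and the references there. An \emph{environmental noise} is instead a single random velocity field that transports all the particles. If this field is kept fixed, the mean field equation is stochastic \cite{CF, Ros, SZ}. Flandoli and Luo \cite{FL} let the field decorrelate in space as the number of vortices increases, with a scaling of the type introduced in \cite{Gal}, and recovered the deterministic Navier-Stokes equations. A variant with moderate interaction was then studied in \cite{GL}. We know of no other proof of the result of \cite{FL}.

The argument of \cite{FL} starts from the decay of entropy along the $N$-particle Fokker--Planck equation, and transfers it to two-particle marginals by superadditivity. Tightness is proved by fourth moment bounds in fractional Sobolev spaces and Simon's theorem. After a Skorokhod representation, the martingale is treated by splitting the two-particle density along a level set. The nonlinear term is treated by a Hamiltonian bound, a small ball estimate and a cut-off.

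The present proof replaces these steps by a single estimate, Lemma \ref{lem-pair}. Its source is the following observation: the dynamics preserves volume, and under the volume measure the displacements of $N-1$ vortices from the remaining one are independent and uniform. With one choice of test function the estimate shows that the martingale vanishes, which also gives tightness. With another it shows that limit points have no atoms, and the continuous mapping theorem finishes the proof.

As in \cite{FL}, the underlying reasons for the result are incompressibility and finite initial entropy; indeed, Lemma \ref{lem-pair} is a dual form of a two-particle entropy bound. Comparing a process with its invariant measure through the entropy inequality is a classical device \cite{GPV}, and the same inequality is central in \cite{JW}. The symmetrization of the nonlinear term, and its continuity at measures without atoms, go back to Delort \cite{Delort} and Schochet \cite{Schochet}. The use of the logarithmic energy to exclude atoms is taken from \cite{Schochet, FL}.

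We turn to the setting. Let $\T^2=\R^2/\Z^2$, write $|x|$ for the distance from $x\in\T^2$ to $0$, and let $K$ be the Biot-Savart kernel. Split $\Z^2_0=\Z^2\setminus\{0\}$ into the lexicographically positive points $\Z^2_+$ and their opposites $\Z^2_-$. Put $e_0=1$ and, with $k^\perp=(k_2,-k_1)$,
$$e_k(x)=\sqrt2\begin{cases}\cos(2\pi k\cdot x),&k\in\Z^2_+,\\ \sin(2\pi k\cdot x),&k\in\Z^2_-,\end{cases}
\qquad \sigma_k=\frac{k^\perp}{|k|}\,e_k .$$
Fix $\nu>0$. As in \cite{FL}, for each $N$ we take a nonzero, finitely supported real sequence $(\theta^N_k)_{k\in\Z^2_0}$ depending only on $|k|$, and set $\eps_N=2\sqrt\nu/\|\theta^N\|_{\ell^2}$. Given independent $(\mathcal F_t)$-Brownian motions $W^k$, the vortices solve
\begin{equation}\label{system}
\d X^{N,i}_t=\frac1N\sum_{j\neq i}K\big(X^{N,i}_t-X^{N,j}_t\big)\,\d t+\eps_N\sum_{k\in\Z^2_0}\theta^N_k\sigma_k\big(X^{N,i}_t\big)\,\d W^k_t,\qquad X^{N,i}_0=X^i_0,
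\end{equation}
for $1\le i\le N$. The empirical measure and the covariance of the noise are
$$S^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t},\qquad
q_N(x-y)=\eps_N^2\sum_{k\in\Z^2_0}\big(\theta^N_k\big)^2\sigma_k(x)\otimes\sigma_k(y).$$
Thus $q_N$ is the function $\eps_N^2Q_N$ of \cite{FL}.

The limit equation is
\begin{equation}\label{NS}
\partial_t\xi+(K\ast\xi)\cdot\nabla\xi=\nu\Delta\xi,\qquad \xi|_{t=0}=f_0,
\end{equation}
understood in the usual symmetrized sense. Let $\mathcal P$ be the space of probability measures on $\T^2$ with the weak topology, and let $\X=C([0,T],\mathcal P)$. For $\phi\in C^2(\T^2)$, $\mu\in\mathcal P$ and $\xi\in\X$, define
\begin{align*}
H_\phi(x,y)&=\tfrac12K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\quad(x\ne y),\qquad H_\phi(x,x)=0,\\
b_\phi(\mu)&=\<\mu\otimes\mu,H_\phi\>+\nu\<\mu,\Delta\phi\>,\\
R_\phi(\xi)&=\sup_{t\le T}\Big|\<\xi_t,\phi\>-\<f_0,\phi\>-\int_0^tb_\phi(\xi_r)\,\d r\Big| .
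\end{align*}
A \emph{weak solution} of \eqref{NS} is a path $\xi\in\X$ such that $\xi_t$ has no atoms for a.e.\ $t$ and $R_\phi(\xi)=0$ for all $\phi\in C^2(\T^2)$.

\begin{theorem}[{\cite[Theorem 1.1]{FL}}]\label{main-thm}
Fix $T>0$ and suppose that
\begin{itemize}
\item[\rm(a)] the $X^i_0$, $i\ge1$, are $\mathcal F_0$-measurable and i.i.d., with a density $f_0$ such that $h:=\int_{\T^2}f_0\log f_0\,\d x<\infty$;
\item[\rm(b)] $q_N(x)\to0$ as $N\to\infty$, for every $x\ne0$.
\end{itemize}
Then, for every $s>1$, the laws $\eta_N$ of $S^N$ are tight on $C\big([0,T],H^{-s}(\T^2)\big)$, and each of their weak limit points is concentrated on weak solutions of \eqref{NS}.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm(i)] Uniqueness of the limit is left open in \cite[Remark 1.2]{FL}. Theorem \ref{thm-unique} below settles this point. It plays no part in the proof of Theorem \ref{main-thm}.
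\item[\rm(ii)] Finite support of $\theta^N$ is used only in Lemma \ref{lem-Liouville}. Section \ref{sec-limit} needs only It\^o's formula and the conclusion of Lemma \ref{lem-pair}, which is stable under convergence in law. So for general radial $\theta^N\in\ell^2$, the same proof covers every solution of \eqref{system} that is a limit in law of systems with mollified kernel and truncated noise.
\end{itemize}
\end{remark}

Section \ref{sec-prep} contains the equation for $S^N$ and the key estimate. Theorem \ref{main-thm} is proved in Section \ref{sec-limit}, and Section \ref{sec-unique} is the complement on uniqueness.

\section{Preparations}\label{sec-prep}

Recall that $K=\nabla^\perp G$, where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\Delta G=\delta_0-1$. The function $G$ is even and smooth away from $0$, and $G(x)-\frac1{2\pi}\log|x|$ is smooth near $0$. Hence $K$ is odd with $|K(x)|\le C/|x|$, and $H_\phi$ is bounded and continuous off the diagonal. In particular,
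\begin{equation}\label{b-bound}
|b_\phi(\mu)|\le C\|\phi\|_{C^2}\quad\mbox{for all }\mu\in\mathcal P.
\end{equation}

\subsection{Equation for empirical measures}

Grouping $k$ with $-k$ in the definition of $q_N$ gives
$$q_N(x)=\eps_N^2\sum_{k\in\Z^2_0}\big(\theta^N_k\big)^2\,\frac{k^\perp\otimes k^\perp}{|k|^2}\cos(2\pi k\cdot x).$$
Since $k\otimes k+k^\perp\otimes k^\perp=|k|^2I_2$, grouping $k$ with $k^\perp$ gives $q_N(0)=2\nu I_2$. Moreover $-q_N(0)\le q_N(x)\le q_N(0)$ as symmetric matrices, so the operator norm satisfies $|q_N(x)|\le2\nu$.

By It\^o's formula, the identity $q_N(0)=2\nu I_2$ and the oddness of $K$,
\begin{equation}\label{Ito}
\<S^N_t,\phi\>=\<S^N_0,\phi\>+\int_0^tb_\phi\big(S^N_r\big)\,\d r+M^{\phi,N}_t,
\end{equation}
where $M^{\phi,N}_t=\eps_N\sum_k\theta^N_k\int_0^t\<S^N_r,\sigma_k\cdot\nabla\phi\>\,\d W^k_r$. This martingale has quadratic variation
\begin{equation}\label{bracket}
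\big[M^{\phi,N}\big]_T=\int_0^T\!\!\iint\nabla\phi(x)\cdot q_N(x-y)\nabla\phi(y)\,S^N_t(\d x)S^N_t(\d y)\,\d t .
\end{equation}

\subsection{An estimate for pairs of vortices}

Write $X^N_t=(X^{N,1}_t,\dots,X^{N,N}_t)$, and let $F(x)=f_0(x_1)\cdots f_0(x_N)$ be the density of $X^N_0$. Almost surely $F(X^N_0)>0$, and $\E\log F(X^N_0)=Nh$.

The first lemma is Liouville's theorem for \eqref{system}. For completeness we include well-posedness, which follows from the classical Hamiltonian argument for vortices of one sign \cite{MP}; see \cite{FGP} for arbitrary signs and nondegenerate noise.

\begin{lemma}\label{lem-Liouville}
System \eqref{system} has a unique global solution, and it has no collisions. For every $t\ge0$ and every Borel function $\Phi\ge0$ on $\T^{2N}$,
\begin{equation}\label{Liouville}
\E\,\frac{\Phi(X^N_t)}{F(X^N_0)}\le\int_{\T^{2N}}\Phi\,\d x .
\end{equation}
\end{lemma}

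\begin{proof}
Replace $G$ by a smooth function that agrees with it on $\{|x|\ge1/n\}$. The drift and the noise fields of the resulting system are smooth and divergence free on $\T^{2N}$. Its It\^o and Stratonovich forms coincide, because $\sigma_k\cdot\nabla\sigma_k=0$. It therefore generates a volume preserving flow $\varphi^n_t$ \cite[Section 4.3]{Kunita}, which is independent of $X^N_0$. Thus
$$\E\,\frac{\Phi(\varphi^n_t(X^N_0))}{F(X^N_0)}=\E\int_{\{F>0\}}\Phi(\varphi^n_t(x))\,\d x\le\int_{\T^{2N}}\Phi\,\d x .$$
The process $\varphi^n_t(X^N_0)$ is the unique solution of \eqref{system} up to the first time $\tau_n$ at which two vortices are within distance $1/n$. If $\tau_n\uparrow\infty$ a.s., the lemma follows from Fatou's lemma.

To see that $\tau_n\uparrow\infty$, condition on $X^N_0=x$, a configuration of distinct points. The function $U(x)=-\sum_{i\ne j}G(x_i-x_j)$ is bounded below and tends to $+\infty$ at collisions. The drift of the $i$-th vortex is $-\frac1{2N}\nabla^\perp_{x_i}U$, so the drift contributes nothing to $\d U(X^N_t)$. The It\^o correction is bounded, because $|\nabla^2G(z)|\le C|z|^{-2}$ and the $\sigma_k$ are Lipschitz. Hence $\E\,U(X^N_{t\wedge\tau_n})\le U(x)+C_Nt$, which forces $\P(\tau_n\le t)\to0$.
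\end{proof}

\begin{lemma}\label{lem-pair}
For every continuous $\psi:\T^2\to[0,\infty)$, every $N$ and every $t\ge0$,
$$\E\iint\psi(x-y)\,S^N_t(\d x)S^N_t(\d y)\le h+\log\int_{\T^2}e^{\psi}\,\d x+\frac{\psi(0)}N .$$
\end{lemma}

\begin{proof}
Fix $i$ and take $\Phi(x)=\exp\sum_{j=1}^N\psi(x_i-x_j)$. Integrating first in the variables $x_j$ with $j\ne i$, we find $\int\Phi=e^{\psi(0)}\big(\int e^\psi\big)^{N-1}$. By Jensen's inequality and \eqref{Liouville},
$$\sum_{j=1}^N\E\,\psi\big(X^{N,i}_t-X^{N,j}_t\big)-Nh=\E\log\frac{\Phi(X^N_t)}{F(X^N_0)}\le\psi(0)+N\log\int_{\T^2}e^\psi\,\d x .$$
Sum over $i$ and divide by $N^2$.
\end{proof}

\section{Scaling limit of random point vortices}\label{sec-limit}

We deal with the martingale first, since tightness will follow from its smallness.

\begin{proposition}\label{prop-mart}
For every $\phi\in C^2(\T^2)$, we have $\E\sup_{t\le T}\big|M^{\phi,N}_t\big|^2\to0$ as $N\to\infty$.
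\end{proposition}

\begin{proof}
Let $\lambda>0$. Doob's inequality, \eqref{bracket} and Lemma \ref{lem-pair} with $\psi=\lambda|q_N|$ give
$$\E\sup_{t\le T}\big|M^{\phi,N}_t\big|^2\le4T\|\nabla\phi\|_\infty^2\bigg(\frac h\lambda+\frac1\lambda\log\int_{\T^2}e^{\lambda|q_N|}\,\d x+\frac{2\nu}N\bigg).$$
As $|q_N|\le2\nu$, assumption (b) and dominated convergence show that the integral tends to $1$. Let $N\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
\emph{Step 1: tightness.} For each $\phi\in C^2(\T^2)$, the real processes $\<S^N,\phi\>$ are tight in $C([0,T])$. Indeed, by \eqref{b-bound} and \eqref{Ito}, $\<S^N,\phi\>-M^{\phi,N}$ is bounded and Lipschitz in time with deterministic constants independent of $N$, while $M^{\phi,N}\to0$ in probability in $C([0,T])$.

Now recall that $\|\mu\|_{H^{-s}}^2=\sum_{k\in\Z^2}(1+|k|^2)^{-s}\<\mu,e_k\>^2$. The weights are summable and $|\<\mu,e_k\>|\le\sqrt2$ on $\mathcal P$. Hence $\X$ is a closed subset of $C([0,T],H^{-s})$, and a sequence in $\X$ converges as soon as each Fourier coefficient converges uniformly in time. By a diagonal argument, the set
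$$\big\{\xi\in\X:\ \<\xi,e_k\>\in\mathcal K_k\mbox{ for all }k\in\Z^2\big\}$$
is compact whenever all the $\mathcal K_k\subset C([0,T])$ are compact. By the previous paragraph, we can choose them so that $\sum_k\sup_N\P\big(\<S^N,e_k\>\notin\mathcal K_k\big)$ is as small as we wish. So $\{\eta_N\}$ is tight, and its limit points are carried by $\X$.

\smallskip
\emph{Step 2: absence of atoms.} Let $\eta_N\to\eta$ weakly along a subsequence. Apply Lemma \ref{lem-pair} to $\psi(x)=\min\{m,\log(1/|x|)\}$, which is continuous and nonnegative on $\T^2$. Letting $N\to\infty$ and then $m\to\infty$, we obtain, for all $t\le T$,
$$\int_\X\bigg(\iint\log\frac1{|x-y|}\,\xi_t(\d x)\xi_t(\d y)\bigg)\eta(\d\xi)\le h+\log\int_{\T^2}\frac{\d x}{|x|}<\infty .$$
An atom of $\xi_t$ makes the inner integral infinite. By Fubini's theorem, for $\eta$-a.e.\ $\xi$, the measure $\xi_t$ has no atoms for a.e.\ $t$.

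\smallskip
\emph{Step 3: the equation.} If $\mu\in\mathcal P$ has no atoms, then $\mu\otimes\mu$ does not charge the diagonal, outside of which the bounded function $H_\phi$ is continuous. So the bounded Borel function $b_\phi$ is continuous at $\mu$. By Step 2 and dominated convergence in time, $R_\phi$ is continuous at $\eta$-a.e.\ point of $\X$. The mapping theorem \cite[Theorem 2.7]{Bill} then shows that, along the subsequence, the law of $R_\phi(S^N)$ converges to the law of $R_\phi$ under $\eta$. On the other hand, by \eqref{Ito}, the law of large numbers and Proposition \ref{prop-mart},
$$R_\phi\big(S^N\big)\le\big|\<S^N_0,\phi\>-\<f_0,\phi\>\big|+\sup_{t\le T}\big|M^{\phi,N}_t\big|\longrightarrow0\quad\mbox{in probability.}$$
Therefore $R_\phi=0$ $\eta$-a.s. This holds simultaneously for a countable dense set of $\phi\in C^2(\T^2)$, and then for all $\phi$ by \eqref{b-bound}.
\end{proof}

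\section{Uniqueness of the limit}\label{sec-unique}

If Markov's inequality is used in place of Jensen's, \eqref{Liouville} bounds the entropy of the limit almost surely and at all times. For independent noises, bounds on the entropy of limit points were obtained in \cite{FHM} by other means. We combine this bound with two known results.
\begin{itemize}
\item[(T)] By Trudinger's inequality \cite{Tru}, $\sup\big\{\int_{\T^2}e^{\lambda|\psi|}\,\d x:\|\psi\|_{H^1}\le1\big\}<\infty$ for every $\lambda>0$.
\item[(U)] A mean zero distributional solution $u\in C([0,T],L^2(\T^2))$ of the incompressible Navier-Stokes equations in velocity form is determined, within this class, by its initial datum, and it is the Leray--Hopf solution. See \cite[Theorem 1.3]{CL} with $d=q=2$ and $p=\infty$; the viscosity is normalized there by rescaling.
\end{itemize}

\begin{theorem}\label{thm-unique}
Under the assumptions of Theorem \ref{main-thm}, $S^N$ converges in probability in $C([0,T],H^{-s}(\T^2))$, for every $s>1$, to $1+\nabla^\perp\cdot u$, where $u$ is the Leray--Hopf solution with viscosity $\nu$ and initial datum $K\ast f_0\in L^2(\T^2)$.
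\end{theorem}

\begin{proof}
Let $\eta$ be a limit point of $\{\eta_N\}$. For $\psi\in C(\T^2)$ put $\Lambda(\psi)=\log\int e^\psi\,\d x$, and let $h_N=\frac1N\log F(X^N_0)$, which tends to $h$ by the law of large numbers. With $\Phi(x)=\exp\sum_i\psi(x_i)$, inequality \eqref{Liouville} reads
$$\E\exp\big[N\big(\<S^N_t,\psi\>-\Lambda(\psi)-h_N\big)\big]\le1 .$$
So, for $a>0$,
$$\P\big(\<S^N_t,\psi\>>h+\Lambda(\psi)+2a\big)\le e^{-Na}+\P(h_N>h+a)\longrightarrow0,$$
and the open set $\{\xi:\<\xi_t,\psi\>>h+\Lambda(\psi)+2a\}$ is $\eta$-null. Using a countable dense set of triples $(t,\psi,a)$, we see that $\eta$-a.e.\ $\xi$ is a weak solution satisfying
\begin{equation}\label{entropy}
\<\xi_t,\psi\>\le h+\Lambda(\psi)\quad\mbox{for all }t\le T,\ \psi\in C(\T^2).
\end{equation}

Fix such a $\xi$. Let $\psi$ be a trigonometric polynomial with frequencies $|k|>L$ and $\|\psi\|_{H^1}\le1$, so that $\|\psi\|_{L^2}\le1/L$. By (T), for $\lambda>0$,
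$$\Lambda(\lambda\psi)\le\int_{\T^2}\big(e^{\lambda\psi}-1\big)\,\d x\le\lambda\|\psi\|_{L^2}\big\|e^{\lambda|\psi|}\big\|_{L^2}\le\frac{C_\lambda}L .$$
Applying \eqref{entropy} to $\lambda\psi$ and taking the supremum over $\psi$ gives
$$\sup_{t\le T}\Big\|\sum_{|k|>L}\<\xi_t,e_k\>e_k\Big\|_{H^{-1}}\le\frac h\lambda+\frac{C_\lambda}{\lambda L}.$$
Let $L\to\infty$ and then $\lambda\to\infty$. The Fourier series of $\xi_t$ converges in $H^{-1}$ uniformly in $t$, and hence $u=K\ast\xi$ belongs to $C([0,T],L^2)$.

Let $\phi$ be smooth and $v=-\nabla^\perp\phi$. For smooth $\mu\in\mathcal P$ and $w=K\ast\mu$, we have $\nabla^\perp\cdot w=\mu-1$, and integration by parts gives
$$\<\mu-1,\phi\>=\<w,v\>,\qquad b_\phi(\mu)=\<w,(w\cdot\nabla)v+\nu\Delta v\>.$$
By mollification, these identities extend to all $\mu\in\mathcal P\cap H^{-1}$ without atoms, since $b_\phi$ is continuous at such $\mu$. So $R_\phi(\xi)=0$ is the velocity form of the Navier-Stokes equations for $u$, tested against $v$. Every smooth divergence free field is the sum of such a $v$ and a constant, and for constants the equation holds because $u$ has mean zero. By (U), $u$ is the Leray--Hopf solution with datum $K\ast f_0$.

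Thus all limit points of the tight sequence $\{\eta_N\}$ equal the Dirac mass at $1+\nabla^\perp\cdot u$, which proves the theorem.
\end{proof}

\end{document}
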